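# A short proof of the Hardy space and Riesz transform theorems for Laguerre expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Duong identified the Hardy spaces $H^p$ of the Laguerre operator with atomic spaces, computed their duals, and studied Riesz transforms of all orders. We derive these results from Leibniz' rule, Taylor's formula and the classical atomic decomposition of $H^p(\mathbb R^n)$. No theory of operator-adapted Hardy spaces is used. When some parameter $\nu_j$ equals $-1/2$, parts of the original statements are false. For that case we give counterexamples and prove corrected statements.

## 1. Results

Let $\nu\in[-1/2,\infty)^n$ and $\mathbb R^n_+=(0,\infty)^n$. Put
$$\lambda_j=\nu_j+\tfrac12,\qquad J=\{j:\lambda_j>0\},\qquad E=\{j:\lambda_j=0\},\qquad \gamma=\min_{j\in J}\lambda_j,$$
with $\gamma=\infty$ if $J=\emptyset$. Let
$$\mathcal L=\sum_{j=1}^n\Big(-\partial_j^2+x_j^2+\frac{\nu_j^2-1/4}{x_j^2}\Big),\qquad \delta_j=\partial_j+x_j-\frac{\lambda_j}{x_j}.$$
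Here $\mathcal L$ is the self-adjoint operator on $L^2(\mathbb R^n_+)$ diagonalized by the products of the Laguerre functions $x_j^{\lambda_j}e^{-x_j^2/2}L_m^{\nu_j}(x_j^2)$. For a multi-index $k\ne0$, the Riesz transform is $\mathcal R=\delta^k\mathcal L^{-|k|/2}$.

Fix $n/(n+\gamma)<p\le1$, and set
$$s=n(1/p-1)<\gamma,\qquad N=\lfloor s\rfloor,\qquad \rho(x)=\tfrac1{16}\min\{1,\ |x|^{-1},\ x_j\ (j\in J)\}.$$

Balls are centred in the underlying domain and intersected with it. A ball $B=B(x_B,r)$ is *small* if $r<\rho(x_B)$, and *large* otherwise. An *atom* is a function $a$ supported in a ball $B$, with $\|a\|_\infty\le|B|^{-1/p}$, whose moments of order at most $N$ vanish if $B$ is small. For an *$L^2$-atom* the size condition is $\|a\|_2\le|B|^{1/2-1/p}$.

For $f\in L^2$ put
$$\|f\|_{\rm at}=\inf\Big\{\Big(\sum|c_i|^p\Big)^{1/p}: f=\sum c_ia_i\text{ in }L^2,\ a_i\text{ atoms}\Big\},\qquad \mathcal Mf=\sup_{t>0}|e^{-t\mathcal L}f|.$$
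The spaces $H^p_\rho$ and $H^p_{\mathcal L}$ are the completions of the subspaces of $L^2$ on which $\|f\|_{\rm at}$, respectively $\|\mathcal Mf\|_p$, is finite.

Write $\langle f,b\rangle=\int fb$. The Campanato space $BMO^s_\rho$ has norm
$$\|b\|_*=\sup_B|B|^{1/2-1/p}\inf_P\|b-P\|_{L^2(B)}=\sup\{|\langle a,b\rangle|:a\text{ an }L^2\text{-atom}\}.\tag{1}$$
Here $P$ ranges over polynomials of degree at most $N$ if $B$ is small, and $P=0$ if $B$ is large. The second equality is Hilbert space duality.

The main theorems of Bui and Duong [BD, Theorems 4.4, 4.7, 5.1, 5.2] assert the following.

* **(A)** $\|f\|_{\rm at}\approx\|\mathcal Mf\|_p$ for $f\in L^2$. Thus $H^p_\rho=H^p_{\mathcal L}$.
* **(B)** The dual of $H^p_{\mathcal L}$ is $BMO^s_\rho$ under the integral pairing.
* **(C)** $\mathcal R$ is bounded on $L^2$. Its kernel satisfies $|\mathcal R(x,y)|\lesssim|x-y|^{-n}$ and, for $|y-y'|\le|x-y|/2$,
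$$|\mathcal R(x,y)-\mathcal R(x,y')|+|\mathcal R(y,x)-\mathcal R(y',x)|\lesssim\Big(\frac{|y-y'|}{|x-y|}\Big)^{\min(1,\gamma)}\frac1{|x-y|^n}.$$
* **(D1)** $\mathcal R$ is bounded on $H^p_\rho$.
* **(D2)** $\mathcal R$, defined as the dual of $\mathcal R^*$, is bounded on $BMO^s_\rho$.

It is best to let the variables with $\nu_j=-1/2$ run over the whole line. Put
$$\Omega=\{x\in\mathbb R^n:x_j>0\text{ for }j\in J\}.$$
Let $L$ be the operator on $L^2(\Omega)$ obtained by using the Hermite operator $-\partial_j^2+x_j^2$ on $\mathbb R$ for $j\in E$, and let $R=\delta^kL^{-|k|/2}$. All the definitions above make sense on $\Omega$. If $E=\emptyset$, then $(\Omega,L,R)=(\mathbb R^n_+,\mathcal L,\mathcal R)$.

**Theorem 1.** *For all $\nu,p,k$ as above, (A), (B), (C), (D1) and (D2) hold for $(\Omega,L,R)$. In particular, they hold on $\mathbb R^n_+$ for every $\nu\in(-1/2,\infty)^n$.*

When $E\neq\emptyset$, let $f^e$ be the even extension to $\Omega$ of a function $f$ on $\mathbb R^n_+$. The *fold* of a function $g$ on $\Omega$ is $g^\flat(x)=\sum_\epsilon g(\epsilon x)$, $x\in\mathbb R^n_+$, where $\epsilon$ runs over the sign changes of the coordinates in $E$.

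**Theorem 2.** *Let $E\ne\emptyset$, and consider $(\mathbb R^n_+,\mathcal L,\mathcal R)$.*

1. *(C) holds. For every $s<\gamma$, (A) and (B) hold if atoms are replaced by folds of atoms on $\Omega$, and $\|b\|_*$ by $\|b^e\|_*$. So do (D1) and (D2) if $k_j$ is even for all $j\in E$.*
2. *If $s<1$, these replacements do not change the spaces, and (D2) holds for every $k$.*
3. *Without the replacements, (A) and (B) are false whenever $s\ge1$. For $n=k=1$, (D1) is false for every $p$, and (D2) is false for $s>1$.*

### Previous work

For $n=p=1$ and $\nu>-1/2$, (A) is due to Dziubański [D], and (B) to Cha and Liu [CL]. Nowak and Stempak [NS1] proved (C) for $|k|=1$ and $\nu_j\notin(-1/2,1/2)$. Higher-order transforms in dimension one were studied in [BFRS]. Bui [B1] treated $|k|=1$ and $p>n/(n+1)$.

The only treatment of the general case that I know is [BD]; the sequel [B2] imports its kernel estimates. The proof in [BD] estimates heat kernel derivatives by separate inductions in three regions. It then uses the Song–Yan theorem [SY] on operator-adapted Hardy spaces, a multiscale conversion of atoms, finite propagation speed and tent spaces.

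### What is new

Apart from the corrections in Theorem 2, the contribution is the proof.

* One application of Leibniz' rule gives all the kernel estimates, with no division into regions and no Bessel recurrences.
* Taylor's formula in the time variable shows that $\mathcal M$ controls a local grand maximal function. This reduces (A) to the Euclidean theory and makes [SY] unnecessary. It also gives (D1) without shifting $\nu$.
* (B) follows from a cutoff argument, with no square functions, wave equation or tent spaces.

We use classical formulas for special functions, the Hardy–Littlewood maximal theorem, and the following textbook result. Fix $\Phi\in C_c^\infty(B(0,1))$ with $\int\Phi=1$. Put $\Phi_t=t^{-n}\Phi(\cdot/t)$ and $g^+=\sup_{t>0}|\Phi_t*g|$.

**Euclidean atomic decomposition** (Coifman, Latter). *Let $N'\ge N$ be an integer, and let $g\in L^2(\mathbb R^n)$ with $g^+\in L^p$. Then $g=\sum c_ia_i$ in $L^2$, with $\sum|c_i|^p\lesssim\|g^+\|_p^p$. Each $a_i$ is supported in a Euclidean ball $B_i$, is bounded by $|B_i|^{-1/p}$, and has vanishing moments up to order $N'$.*

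See [S, Chapter III, §2], where $N'$ is a free parameter of the construction. The $L^2$ convergence of that construction is written out in [R].

Sections 2–5 prove Theorem 1 and take place on $\Omega$. The function $16\rho$ is $1$-Lipschitz and at most the distance to $\partial\Omega$. Hence $\rho\le2r$ on a large ball of radius $r$, and
$$|y-x|\le8\rho(x)\quad\Longrightarrow\quad y\in\Omega\ \text{ and }\ \tfrac12\rho(x)\le\rho(y)\le\tfrac32\rho(x).\tag{2}$$

## 2. The heat kernel

Let $h_t(x,y)$ be the kernel of $e^{-tL}$. For any multi-index $k$, including $0$, put
$$K_t(x,y)=t^{|k|/2}\delta_x^kh_t(x,y),\qquad K_t^*(x,y)=K_t(y,x),$$
$$G_t(d)=t^{-n/2}e^{-d^2/(8t)},\qquad w_t(y)=1+\sqrt t/\rho(y).$$

**Lemma 1.** *For every multi-index $\beta$ and every finite $\sigma\in[0,\gamma]$,*
$$|\partial_y^\beta K_t(x,y)|+|\partial_y^\beta K_t^*(x,y)|\lesssim t^{-|\beta|/2}\,w_t(y)^{|\beta|-\sigma}\,G_t(|x-y|).$$

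*Proof.* The kernel is a product of one-dimensional kernels, and $w_t$ is comparable to the largest of the one-dimensional weights. So we may assume $n=1$. Put
$$S=\sinh2t,\qquad z=xy/S,\qquad Q=\tfrac14(x-y)^2\coth t+\tfrac14(x+y)^2\tanh t.$$
The Hille–Hardy and Mehler formulas read
$$h_t(x,y)=S^{-1/2}z^\lambda F(z)e^{-Q}.$$
If $\lambda=0$, then $F\equiv(2\pi)^{-1/2}$. If $\lambda>0$, then
$$F(z)=z^{-\nu}e^{-z}I_\nu(z)=c_\nu\int_0^2e^{-zu}\big(u(2-u)\big)^{\lambda-1}du.$$
This is the Poisson–Schläfli integral, used for Laguerre kernels in [NS2, NSz]. Differentiating it and splitting at $u=1$ gives
$$|F^{(m)}(z)|\lesssim(1+z)^{-\lambda-m}.\tag{3}$$

Put $W=1+t+Q$, and write $X\preceq Y$ if $X\le CW^CY$ for some constant $C$. Such losses are harmless, because
$$W^CS^{-1/2}e^{-Q}\lesssim G_t(|x-y|).\tag{4}$$
We have $1/t\le\coth t\le1+1/t$. Also $Q$ is quadratic, with $|\nabla Q|\lesssim(Q\coth t)^{1/2}$ and $|\nabla^2Q|\lesssim\coth t$. Therefore
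$$|x-y|\preceq\sqrt t,\qquad 1+|x|+|y|\preceq t^{-1/2},\qquad|\partial_x^i\partial_y^je^{-Q}|\preceq t^{-(i+j)/2}e^{-Q}.\tag{5}$$

Since $\delta=x^\lambda(\partial+x)x^{-\lambda}$, the function $\delta_x^kh_t$ is a linear combination of the terms
$$S^{-1/2}A_m\,x^i\partial_x^le^{-Q},\qquad m+i+l\le k,\qquad A_m=(y/S)^mz^\lambda F^{(m)}(z).$$
If $\lambda=0$, then $A_0$ is constant and the other $A_m$ vanish. If $\lambda>0$, put $u=\min(x,y)$. From $S\ge t$ and $\max(x,y)=u+|x-y|$ we get
$$\frac y{S+xy}\le\frac{|x-y|}S+\frac u{S+u^2}\preceq t^{-1/2},\qquad\min(1,z)\preceq\min(1,u/\sqrt t).$$
Hence (3) gives
$$|A_m|\lesssim\Big(\frac y{S+xy}\Big)^m\min(1,z)^\lambda\preceq t^{-m/2}(1+\sqrt t/u)^{-\sigma}.$$
The same bound holds for $x^j\partial_x^jA_m$ and $y^j\partial_y^jA_m$, because $x\partial_x$ and $y\partial_y$ act on functions of $z$ as $z\partial_z$.

Let $v$ be either $x$ or $y$. Leibniz' rule and (5) now give
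$$t^{k/2}|\partial_v^\beta\delta_x^kh_t|\preceq S^{-1/2}e^{-Q}\,t^{-\beta/2}(1+\sqrt t/v)^{\beta-\sigma},$$
with the last factor replaced by $1$ if $\lambda=0$. In both cases that factor is $\preceq w_t(v)^{\beta-\sigma}$, since $\sqrt t(1+|v|)\preceq1$. Apply (4). ∎

**Lemma 2.** *Let $d\ge0$ be an integer and $\sigma=\min(\gamma,d+1)$. Given $x,t$ and a ball $B$ of radius $r$, there is a polynomial $P$ of degree at most $d$, zero if $B$ is large, such that*
$$\sup_{y\in B}|K_t(x,y)-P(y)|\lesssim(r/\sqrt t)^\sigma G_t(\operatorname{dist}(x,B)).$$
*The same holds for $K_t^*$.*

*Proof.* If $B$ is large or $r\ge\sqrt t$, then $w_t\ge\sqrt t/(2r)$ on $B$. Take $P=0$ and use Lemma 1.

Otherwise $w_t\approx w:=w_t(x_B)$ on $B$, and $rw/\sqrt t\le2$. Let $P$ be the Taylor polynomial at $x_B$. By Lemma 1, the remainder is at most a constant times the Gaussian factor times
$$(rw/\sqrt t)^{d+1}w^{-\sigma}\lesssim(rw/\sqrt t)^\sigma w^{-\sigma}=(r/\sqrt t)^\sigma.\qquad∎$$

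We shall also use the scaling identity
$$\sup_{t>0}t^{-\sigma/2}G_t(d)+\int_0^\infty t^{-\sigma/2}G_t(d)\frac{dt}t=C_\sigma d^{-n-\sigma}\qquad(d>0,\ \sigma\ge0).\tag{6}$$

## 3. Proof of (C)

After conjugation by $x^\lambda$, the $L^2$ bound is the one for expansions of convolution type studied in [NS2, NSz]. Here is a direct proof.

**Lemma 3.** *$R$ is bounded on $L^2$.*

*Proof.* Write $L=\sum L_j$. Then $R$ is the tensor product of the operators $\delta_j^{k_j}L_j^{-k_j/2}$, composed with the contraction $\prod_j(L_jL^{-1})^{k_j/2}$. So assume $n=1$, and let $\varphi_j$ be the normalized eigenfunctions. If $\lambda=0$, the claim follows from $\delta\varphi_j=\sqrt{2j}\,\varphi_{j-1}$ and $L\varphi_j=(2j+1)\varphi_j$.

Let $\lambda>0$, so that the eigenvalues are $4j+2\nu+2$. Write a finite sum $f=\sum c_j\varphi_j$ as $x^\lambda e^{-x^2/2}q(x^2)$, with $q$ a polynomial. For $m,i\ge0$ put
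$$I(m,i)=\int_0^\infty|q^{(m)}(u)|^2u^{\nu+i}e^{-u}du.$$
Since $\delta^kf=x^\lambda e^{-x^2/2}\partial_x^k[q(x^2)]$, the chain rule gives
$$\|\delta^kf\|_2^2\lesssim\sum_{k/2\le m\le k}I(m,2m-k).$$
Integration by parts and Cauchy–Schwarz give
$$(\nu+i+1)I(m,i)\le I(m,i+1)+2I(m,i)^{1/2}I(m+1,i+2)^{1/2},$$
so $I(m,i)\lesssim I(m,i+1)+I(m+1,i+2)$. Each use of this inequality lowers $m-i$ by one and does not increase $2m-i$. Thus $\|\delta^kf\|_2^2\lesssim\sum_{l\le k}I(l,l)$.

Finally, $(L_j^\nu)'=-L_{j-1}^{\nu+1}$ and orthogonality give, for $l\le k$,
$$I(l,l)=2\sum_{j\ge l}\frac{j!}{(j-l)!}|c_j|^2\lesssim\|L^{k/2}f\|_2^2.\qquad∎$$

Put $\kappa=|k|/2$. The integral operator $K_t$ equals $R(tL)^\kappa e^{-tL}$, since both are bounded on $L^2$ and they agree on eigenfunctions. By the spectral theorem,
$$\Gamma(\kappa)Rf=\int_0^\infty K_tf\,\frac{dt}t,\qquad\Gamma(\kappa)R^*f=\int_0^\infty K_t^*f\,\frac{dt}t,\tag{7}$$
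as improper integrals in $L^2$. So $R$ has off-diagonal kernel $\Gamma(\kappa)^{-1}\int_0^\infty K_t(x,y)\,dt/t$.

The size estimate follows from (6) and Lemma 1 with $\beta=0$, $\sigma=0$. Both Hölder estimates follow from (6) and Lemma 2 with $d=0$ and $B=B(y,\frac32|y-y'|)$. This proves (C).

## 4. Proof of (A)

### From atoms to the heat maximal function

Let $\sigma=\min(\gamma,N+1)$. Then $\sigma>s$, that is, $(n+\sigma)p>n$. Define
$$\mathcal Tf(x)=\sup_{t>0}|K_tf(x)|+\int_0^\infty\sup_{|z-x|\le\sqrt t}|K_tf(z)|\,\frac{dt}t,$$
and define $\mathcal T'$ in the same way from $K_t^*$.

Let $a$ be an $L^2$-atom on a ball $B$ of radius $r$, so that $\|a\|_1\lesssim r^{-s}$. For $x\notin2B$ and $|z-x|\le\sqrt t$, Lemma 2 with $d=N$ gives
$$|K_ta(z)|+|K_t^*a(z)|\lesssim r^{\sigma-s}t^{-\sigma/2}G_t(|x-x_B|/3).$$
By (6), $\mathcal Ta+\mathcal T'a\lesssim r^{\sigma-s}|x-x_B|^{-n-\sigma}$ outside $2B$. Consequently
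$$\|\mathcal Ta+\mathcal T'a\|_{L^p(\Omega\setminus2B)}\lesssim1,\qquad\|Va\|_{L^p(2B)}\lesssim1.\tag{8}$$
The second estimate holds for any $L^2$-bounded operator $V$, by Hölder's inequality.

Let $M_{HL}$ be the Hardy–Littlewood maximal operator. We have $\mathcal M\lesssim M_{HL}$ by Lemma 1, and $\mathcal M\le\mathcal T$ when $k=0$. So (8) gives $\|\mathcal Ma\|_p\lesssim1$ for every $L^2$-atom. Summing $p$-th powers gives
$$\|\mathcal Mf\|_p\lesssim\|f\|_{\rm at}.\tag{9}$$

### From the heat maximal function to a grand maximal function

An *$m$-bump at $x$ of radius $r$* is a function $\phi\in C_c^\infty(B(x,r))$, where $r\le8\rho(x)$, with $\|\partial^\alpha\phi\|_\infty\le r^{-n-|\alpha|}$ for $|\alpha|\le m$. Put
$$\mathcal G_mf(x)=\sup\{|\langle f,\phi\rangle|:\phi\text{ an }m\text{-bump at }x\}\lesssim M_{HL}f(x).$$
By (2), the $i$-th derivatives of $y_j$, and of $1/y_j$ for $j\in J$, are $O(r^{-1-i})$ on $B(x,r)$. Hence $r\delta_j^*\phi$ is a bounded multiple of an $(m-1)$-bump, and $r^2L\phi$ is a bounded multiple of an $(m-2)$-bump.

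Fix $\theta=p/2$, $\Lambda=(n+1)/\theta$, and an integer $\ell>\Lambda/2$. Put
$$\mathcal Nf=\big(M_{HL}[(\mathcal Mf)^\theta]\big)^{1/\theta}.$$
Then $\|\mathcal Nf\|_p\lesssim\|\mathcal Mf\|_p$ by the maximal theorem, and $\mathcal Ne^{-tL}f\le\mathcal Nf$ by the semigroup law.

**Lemma 4.** *For $f\in L^2$ and $x\in\Omega$, we have $\mathcal G_{2\ell}f(x)\lesssim\mathcal Nf(x)$.*

*Proof.* Replacing $f$ by $e^{-\varepsilon L}f$ and letting $\varepsilon\to0$, we may assume that $f$ is bounded. Put $\omega_t(y)=1+|x-y|/\sqrt t$. Then
$$U=\sup_{y,t}\ \omega_t(y)^{-\Lambda}|e^{-tL}f(y)|$$
is finite. We bound $U$ by the absorption argument of Peetre and Strömberg–Torchinsky [ST]. Since $\theta\Lambda=n+1$,
$$|e^{-tL/2}f(z)|\lesssim U^{1-\theta}(\mathcal Mf(z))^\theta\omega_t(z)^{\Lambda-n-1}.$$
By Lemma 1, $h_{t/2}(y,z)\,\omega_t(z)^\Lambda\lesssim t^{-n/2}\omega_t(y)^\Lambda$. The semigroup law therefore gives
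$$U\lesssim U^{1-\theta}\sup_{t>0}t^{-n/2}\int(\mathcal Mf)^\theta\omega_t^{-n-1}\,dz\lesssim U^{1-\theta}\,\mathcal Nf(x)^\theta.$$
Thus $U\lesssim\mathcal Nf(x)$.

Now let $\phi$ be a $2\ell$-bump at $x$ of radius $r$, and put $v(t)=\langle e^{-tL}f,\phi\rangle$. For $j\le\ell$ and $0<t\le r^2$,
$$|v^{(j)}(t)|=|\langle e^{-tL}f,L^j\phi\rangle|\lesssim r^{-2j}(r/\sqrt t)^\Lambda U.$$
Since $\ell>\Lambda/2$, Taylor's formula about $t=r^2$ yields
$$|\langle f,\phi\rangle|=|v(0)|\le\sum_{j<\ell}r^{2j}|v^{(j)}(r^2)|+\int_0^{r^2}t^{\ell-1}|v^{(\ell)}(t)|\,dt\lesssim U.\qquad∎$$

### From the grand maximal function to atoms

The next lemma does not involve $L$. It follows Goldberg's idea [G] of splitting a local Hardy function into large atoms and a classical Hardy function. The estimates are those of the Calderón–Zygmund decomposition in [S].

**Lemma 5.** *For every $m$ and $f\in L^2$, we have $\|f\|_{\rm at}\lesssim\|\mathcal G_mf\|_p$. The atoms on small balls may be taken to have vanishing moments up to any fixed order.*

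*Proof.* Assume $\mathcal G_mf\in L^p$. Take a maximal disjoint family of balls $B(x_i,\rho_i/10)$, where $\rho_i=\rho(x_i)$, and put $B_i=B(x_i,\rho_i)$. By (2), the balls $\frac12B_i$ cover $\Omega$ and the balls $2B_i$ have bounded overlap. So there are $\psi_i\in C_c^\infty(B_i)$ with $\sum\psi_i=1$ and $|\partial^\alpha\psi_i|\lesssim\rho_i^{-|\alpha|}$.

Put $\mu_i=\inf_{2B_i}\mathcal G_mf$. For $x\in2B_i$ we have $B_i\subset B(x,3\rho_i)$ and $3\rho_i\le8\rho(x)$. Hence, for smooth $\chi$,
$$|\langle f\psi_i,\chi\rangle|\lesssim\mu_i\rho_i^n\max_{|\alpha|\le m}\rho_i^{|\alpha|}\|\partial^\alpha\chi\|_{L^\infty(B_i)}.\tag{10}$$

Let $P_i$ be the orthogonal projection in $L^2(B_i)$ of $f\psi_i$ onto the polynomials of degree at most $N$, extended by zero. Put $g_i=f\psi_i-P_i$. Applying (10) to an orthonormal basis of these polynomials gives $\|P_i\|_\infty\lesssim\mu_i$. So (10) also holds with $g_i$ in place of $f\psi_i$.

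By bounded overlap, $g=\sum g_i$ and $\sum P_i$ converge in $L^2$, and $f=g+\sum P_i$. The balls $B_i$ are large, so
$$\Big\|\sum P_i\Big\|_{\rm at}^p\lesssim\sum\mu_i^p|B_i|\lesssim\|\mathcal G_mf\|_p^p.$$

Extend $g_i$ by zero to $\mathbb R^n$. We claim that
$$g_i^+(x)\lesssim\begin{cases}\mathcal G_mf(x),&x\in2B_i,\\ \mu_i\,(\rho_i/|x-x_i|)^{n+N+1},&x\notin2B_i.\end{cases}$$
Let $x\in2B_i$. For $t\le\rho_i$, the function $\psi_i\Phi_t(x-\cdot)$ is a bounded multiple of a bump at $x$, and $|\Phi_t*P_i|\lesssim\mu_i$. For $t>\rho_i$, use (10) with $\chi=\Phi_t(x-\cdot)$.

Let $x\notin2B_i$. Only $t\ge|x-x_i|/2\ge\rho_i$ contributes. Since the moments of $g_i$ vanish, we may subtract from $\Phi_t(x-\cdot)$ its Taylor polynomial of degree $N$ at $x_i$. Then (10) gives $|\Phi_t*g_i(x)|\lesssim\mu_i(\rho_i/t)^{n+N+1}$. This proves the claim.

Since $(n+N+1)p>n$, it follows that
$$\|g^+\|_p^p\le\sum\|g_i^+\|_p^p\lesssim\sum\int_{2B_i}(\mathcal G_mf)^p\lesssim\|\mathcal G_mf\|_p^p.$$
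Apply the Euclidean atomic decomposition to $g$ and restrict it to $\Omega$. A Euclidean atom whose ball lies in $\Omega$ is an atom. Suppose instead that its ball, of radius $r$, contains both a point $x'\in\Omega$ and a point outside $\Omega$. Then $\rho(x')\le2r$, so its restriction is a bounded multiple of an atom on the large ball $B(x',2r)$. ∎

Lemmas 4 and 5 give $\|f\|_{\rm at}\lesssim\|\mathcal Mf\|_p$. With (9), this proves (A). We write $H^p$ for the common space.

## 5. Proof of (B), (D1) and (D2)

**Proof of (B).** Every $L^2$ function with bounded support is a multiple of an $L^2$-atom on a large ball. So these functions lie in $H^p$, and they are dense by (A).

A bounded functional on $H^p$ is bounded on $L^2(B)$ for each large ball $B$. It is therefore given on this dense subspace by a function $b$. Since $L^2$-atoms have uniformly bounded $H^p$ norm, (1) shows that $\|b\|_*$ is controlled by the norm of the functional.

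Conversely, let $b\in BMO^s_\rho$, and let $f\in L^2$ have bounded support. Dilating a fixed cutoff gives $\eta\in C_c^\infty(\mathbb R^n)$, equal to $1$ on the support of $f$, with derivative bounds independent of $f$. Fix an integer $d\ge n/p$. By Lemmas 4 and 5, write $f=\sum c_ia_i$ in $L^2$, where $\sum|c_i|^p\lesssim\|f\|_{H^p}^p$ and the small atoms have vanishing moments up to order $N+d$. Since $\eta b\in L^2$,
$$\langle f,b\rangle=\sum c_i\langle\eta a_i,b\rangle.$$

If $a_i$ has a large ball, then $\eta a_i$ is a bounded multiple of an atom. If it has a small ball $B(x_B,r)$, let $P$ be the Taylor polynomial of $\eta$ of degree $d$ at $x_B$. Then $Pa_i$ is a bounded multiple of an atom. Also $|(\eta-P)a_i|\lesssim r^{d+1-n/p}\le1$, so $(\eta-P)a_i$ is a bounded multiple of an atom on the large ball $B(x_B,1)$. Hence
$$|\langle f,b\rangle|\lesssim\|b\|_*\sum|c_i|\lesssim\|b\|_*\|f\|_{H^p}.\qquad∎$$

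**Proof of (D1).** Put $m=2\ell+|k|$, and let $\phi$ be an $m$-bump at $x$ of radius $r$. Then $r^{|k|}(\delta^*)^k\phi$ is a bounded multiple of a $2\ell$-bump. By Lemma 4,
$$|\langle K_tf,\phi\rangle|=t^\kappa|\langle e^{-tL}f,(\delta^*)^k\phi\rangle|\lesssim(t/r^2)^\kappa\,\mathcal Nf(x).$$
Use this in (7) for $t\le r^2$. For $t>r^2$, use that $\|\phi\|_1\lesssim1$ and that $\phi$ is supported in $B(x,\sqrt t)$. We obtain
$$\mathcal G_mRf\lesssim\mathcal Nf+\mathcal Tf.$$

Let $a$ be an atom. We have $\|\mathcal Na\|_p\lesssim1$, and $\mathcal G_mR$ is bounded on $L^2$. So (8) gives $\|\mathcal G_mRa\|_p\lesssim1$. Summing over an atomic decomposition and using Lemma 5, we get $\|Rf\|_{\rm at}\lesssim\|f\|_{\rm at}$. ∎

**Proof of (D2).** By (7) and the semigroup law,
$$\Gamma(\kappa)\,e^{-tL}R^*f=\int_0^\infty\Big(\frac u{t+u}\Big)^\kappa K^*_{t+u}f\,\frac{du}u.$$
The part $u<t$ is at most $\kappa^{-1}\sup_v|K_v^*f|$ in modulus. The part $u>t$ is at most $2\int_0^\infty|K_v^*f|\,dv/v$. Thus $\mathcal MR^*f\lesssim\mathcal T'f$, and (8) gives $\|\mathcal MR^*a\|_p\lesssim1$ for every atom. By (A), $R^*$ is bounded on $H^p$. By (B), its dual is bounded on $BMO^s_\rho$. ∎

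This completes the proof of Theorem 1.

## 6. The endpoint $\nu_j=-1/2$: proof of Theorem 2

**Part 1.** The Laguerre functions of order $-1/2$ are multiples of the even Hermite functions. Hence
$$(e^{-t\mathcal L}f)^e=e^{-tL}f^e,\qquad\mathcal Rf=(Rf^e)|_{\mathbb R^n_+}.$$
The kernel of $\mathcal R$ is $\sum_\epsilon R(x,\epsilon y)$, and $|x-\epsilon y|\ge|x-y|$ for $x,y\in\mathbb R^n_+$. This gives (C).

Since $L$ commutes with the sign changes, the maps $f\mapsto f^e$ and $g\mapsto g^\flat$ are bounded between $H^p_{\mathcal L}$ and $H^p(\Omega)$. Moreover,
$$(f^e)^\flat=2^{|E|}f,\qquad\langle g^\flat,b\rangle=\langle g,b^e\rangle.$$
Folding an atomic decomposition of $f^e$ gives the modified (A). Composition with the fold identifies functionals on $H^p_{\mathcal L}$ with even functionals on $H^p(\Omega)$, which gives the modified (B). If $k_j$ is even for all $j\in E$, then $R$ commutes with the sign changes, so (D1) and (D2) transfer too.

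**Part 2.** The zero extension of an atom on $\mathbb R^n_+$ is a bounded multiple of an atom on $\Omega$, and its fold is the original atom.

Conversely, the map replacing $x_j$ by $|x_j|$ for $j\in E$ preserves $\rho$ and does not increase distances, and folding preserves integrals. So if $N=0$, the fold of an atom is a bounded multiple of an atom on $\mathbb R^n_+$. (If its centre lies on a wall, move the centre slightly and double the radius.)

The same statements hold for $L^2$-atoms, so by (1) neither space changes. Finally, $\mathcal R^*f=(R^*\tilde f)^\flat$, where $\tilde f$ is the zero extension. So $\mathcal R^*$ is bounded on $H^p_\rho$ for every $k$, which gives (D2).

**Part 3.** We use two immediate facts on $\mathbb R^n_+$.

* If $b\in L^2$, then $|\langle f,b\rangle|\le\|b\|_*\|f\|_{\rm at}$.
* If $|b|\lesssim\rho^s$, and on each small ball $b$ is within $Cr^s$ of a polynomial of degree at most $N$, then $b\in BMO^s_\rho$.

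*Failure of (A) and (B).* Suppose $1\in E$ and $s\ge1$. Choose a bounded function $A$ supported in $\{|x|<1,\ x_1>0\}$, with $\int Ax_1=1$ and with all its other moments of order at most $N$ equal to zero. For small $\varepsilon$ put
$$x^0=(0,1,\dots,1),\qquad f_\varepsilon(x)=\varepsilon^{-n/p}A\big((x-x^0)/\varepsilon\big).$$
The even extension of $f_\varepsilon$ in $x_1$ has all moments up to order $N$ equal to zero. By Part 1, $\|\mathcal Mf_\varepsilon\|_p\lesssim1$.

Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $x^0$. If $s>1$, then $b=\eta x_1$ lies in $BMO^s_\rho\cap L^2$, and $\langle f_\varepsilon,b\rangle=\varepsilon^{1-s}$.

If $s=1$, take $b=\eta x_1\log x_1$. On an interval of length at most $2r$ in $(0,\infty)$, the function $u\log u$ is within $Cr$ of an affine function: use $u\log r$ if the interval lies in $(0,4r)$, and a Taylor polynomial otherwise. So $b\in BMO^1_\rho\cap L^2$, and $\langle f_\varepsilon,b\rangle=\log\varepsilon+O(1)$.

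In both cases $b$ is an unbounded functional on $H^p_{\mathcal L}$, and $\|f_\varepsilon\|_{\rm at}\to\infty$ as $\varepsilon\to0$.

*Failure of (D1) and (D2).* Let $n=k=1$, $\nu=-1/2$ and $\eta=e^{-x^2/2}$. Both $\eta$ and $x\eta$ lie in $BMO^s_\rho\cap L^2$ on $\mathbb R_+$, for every $s$. On tempered distributions on $\mathbb R$,
$$R^*=L^{-1/2}\delta^*,\qquad\delta R=(L+4)^{-1/2}\delta^2.$$
Let $D$ be the Dirac mass at $0$. Then $\delta^*(\eta\operatorname{sgn}x)=2|x|\eta-2D$ and $\delta^2(|x|\eta)=2D$. Hence, on $\mathbb R_+$,
$$\mathcal R^*\eta=R^*(\eta\operatorname{sgn}x)=-2L^{-1/2}D+O(1),\qquad\delta\mathcal R(x\eta)=2(L+4)^{-1/2}D.$$
For fixed $c\ge0$ and $0<x<1$, Mehler's formula gives
$$(L+c)^{-1/2}D(x)\gtrsim\int_{x^2}^1h_t(x,0)\frac{dt}{\sqrt t}\gtrsim\log\frac1x.\tag{11}$$

By Campanato's theorem [C], functions in $BMO^s_\rho(\mathbb R_+)$ are bounded near $0$ if $s>0$, and Lipschitz near $0$ if $s>1$. This remains true when the norm is defined with $L^1$ means. So (11) disproves (D2) for $s>1$. It also disproves (D1) for $s>0$, since (D1) would bound $\langle a,\mathcal R^*\eta\rangle$ uniformly over atoms.

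For $p=1$, consider the atoms $a_j=2^j1_{(0,2^{-j})}-2^{j+1}1_{(0,2^{-j-1})}$. Using Cauchy–Schwarz on $(0,2^{2-j})$ and the Hölder estimate in (C) elsewhere, we get
$$\int|\mathcal Ra_j(x)|\,|\log(2^jx)|\,dx\lesssim1.$$
Since $\eta\log x\in BMO^0_\rho\cap L^2$, (D1) would give $\langle\mathcal Ra_j,\eta\log x\rangle=O(1)$. Subtracting would give $\langle a_j,\mathcal R^*\eta\rangle=O(1/j)$. By telescoping, the mean of $\mathcal R^*\eta$ over $(0,2^{-j})$ would be $O(\log j)$, contrary to (11). ∎

These examples show that (D1) and (D2) need restrictions at the endpoint. We do not classify all the individual $k$ for which they hold on the unmodified spaces.

## References

[BFRS] J. J. Betancor, J. C. Fariña, L. Rodríguez-Mesa, A. Sanabria-García, *Higher order Riesz transforms for Laguerre expansions*, Illinois J. Math. 55 (2011), 27–68.

[B1] T. A. Bui, *Riesz transforms, Hardy spaces and Campanato spaces associated with Laguerre expansions*, arXiv:2411.19403.

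[B2] T. A. Bui, *Weighted norm inequalities of higher-order Riesz transforms associated with Laguerre expansions*, arXiv:2504.10895.

[BD] T. A. Bui, X. T. Duong, *Hardy spaces and Campanato spaces associated with Laguerre expansions and higher order Riesz transforms*, arXiv:2504.09867.

[C] S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137–160.

[CL] L. Cha, H. Liu, *BMO spaces for Laguerre expansions*, Taiwanese J. Math. 16 (2012), 2153–2186.

[D] J. Dziubański, *Hardy spaces for Laguerre expansions*, Constr. Approx. 27 (2008), 269–287.

[G] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979), 27–42.

[NS1] A. Nowak, K. Stempak, *Riesz transforms and conjugacy for Laguerre function expansions of Hermite type*, J. Funct. Anal. 244 (2007), 399–443.

[NS2] A. Nowak, K. Stempak, *Riesz transforms for multi-dimensional Laguerre function expansions*, Adv. Math. 215 (2007), 642–678.

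[NSz] A. Nowak, T. Z. Szarek, *Calderón–Zygmund operators related to Laguerre function expansions of convolution type*, arXiv:1102.1633.

[R] P. Rocha, *A note on Hardy spaces and bounded operators*, arXiv:1502.07542.

[S] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[ST] J.-O. Strömberg, A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.

[SY] L. Song, L. Yan, *Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type*, J. Evol. Equ. 18 (2018), 221–243.
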